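\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{theor}{Theorem}
\newtheorem{co}{Corollary}
\def\bee{\begin{eqnarray}}
\def\bes{\begin{eqnarray*}}
\def\eee{\end{eqnarray}}
\def\ees{\end{eqnarray*}}
\def\d{\partial}
\def\G{\mathcal{G}}
\def\g{\mathfrak{g}}
\def\Tr{\mathrm{Tr}}
\def\IA{\mathrm{IA}}
\def\Proof{{\sl Proof.}\ }

\title{Approximately Tame Automorphisms of Free Poisson Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shestakov and Umirbaev asked whether all automorphisms of free Poisson algebras in characteristic zero are approximately tame. We prove that every such automorphism is approximately tame after two variables are added. With no additional variables, and in every rank, it can be approximated by tame automorphisms to any order modulo products of two brackets. We also prove that the tangent algebra of the automorphism group consists of derivations of constant divergence, and that the Anick automorphism and its Poisson analogue are approximately tame in rank three. The question in its original form is not settled here.
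\end{abstract}

\tableofcontents

\section{Introduction}

\hspace*{\parindent}

Throughout the paper $K$ is a field of characteristic zero. An automorphism of a free algebra is {\em tame} if it is a product of elementary automorphisms, and {\em wild} otherwise. Following \cite{SU25}, it is {\em approximately tame} if it agrees with a tame automorphism up to any prescribed degree, and {\em absolutely wild} otherwise.

Free Lie algebras of finite rank have only tame automorphisms \cite{Cohn64}, and so does the free Poisson algebra of rank two \cite{MLTU}. In rank three there are wild automorphisms of polynomial algebras \cite{SU04} and of free associative algebras \cite{U07}. The associative example is the Anick automorphism
\bee\label{anick}
(x+z(xz-zy),\ y+(xz-zy)z,\ z).
\eee
Shestakov and Zhang \cite{SZ} found a wild Poisson analogue of it, which also fixes one variable and is linear in the other two.

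Anick \cite{Anick} showed that a polynomial algebra has no absolutely wild automorphisms (see also \cite{Shaf}). Bryant and Drensky \cite{BD2} proved the same for free metabelian Lie algebras of rank at least four, and Umirbaev \cite{U26} has recently shown that these algebras do have wild automorphisms.

Shestakov and Umirbaev \cite{SU25} attached a tangent Lie algebra $T(H)$ to a group $H$ of automorphisms of a free algebra, and left three questions open.
\begin{itemize}
\item Are all automorphisms of free associative and free Poisson algebras of rank $n\geq 3$ approximately tame (their Problem 1)?
\item In particular, are (\ref{anick}) and its Poisson analogue approximately tame?
\item Do all elements of $T(\mathrm{Aut}(A))$ have constant divergence (their Problem 2)? Their affirmative result covers four classes of varieties, and Poisson algebras are not among them.
\end{itemize}

We answer the second question, and the third for Poisson algebras, and we give partial answers to the first. Let $P_n$ be the free Poisson algebra in $X=\{x_1,\ldots,x_n\}$.

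\begin{theor}\label{t1}
Every derivation in $T(\mathrm{Aut}(P_n))$ has constant divergence.
\end{theor}

\begin{theor}\label{t2}
Let $A$ be the free Poisson or free associative algebra in $X=X'\sqcup X''$, where $|X''|\geq 2$. Let $\phi$ be an automorphism of $A$ such that the elements $\phi(x)$, $x\in X'$, involve only the variables $X'$, and the elements $\phi(x)$, $x\in X''$, have degree at most one in the variables $X''$. Then $\phi$ is approximately tame.
\end{theor}

Thus every automorphism of $P_n$ is approximately tame in $P_{n+2}$, and both Anick-type automorphisms are approximately tame in their own rank.

The next theorem concerns arbitrary automorphisms and uses no additional variables. Let $F_r$ be the span of the monomials of $P_n$ containing at least $r$ brackets, and put $I=F_1$. Then $I^2$ is the ideal generated by the products $\{a,b\}\{c,d\}$. Write $P_{\geq k}$ for the span of the monomials with at least $k$ letters.

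\begin{theor}\label{t3} Let $n\geq 3$ and $r=\lfloor (n-1)/2\rfloor$.

$(a)$ For every automorphism $\phi$ of $P_n$ and every $k$ there is a tame automorphism $\psi$ of $P_n$ such that
\bes
\phi(x_i)-\psi(x_i)\in (I^2\cap F_r)+P_{\geq k},\quad 1\leq i\leq n.
\ees

$(b)$ Every automorphism of $P_n/I^2$, the free algebra of the variety of Poisson algebras defined by $\{a,b\}\{c,d\}=0$, is approximately tame.
\end{theor}

A full solution of the Poisson case of Problem 1 would remove the summand $I^2\cap F_r$ from $(a)$. We have not been able to do this. The last section shows one difficulty: in $P_3$ there is a derivation with zero divergence that is tangent to no automorphism. The argument used for polynomial algebras therefore cannot be copied, and the proof of Theorem \ref{t3} relies on Cohn's theorem as well as on the divergence.

Several tools come from earlier work. The trace obstruction is due to Bryant and Drensky \cite{BD1}. Lemma \ref{l2} adapts the method of Bass, Heller and Swan \cite{BHS}, Gersten \cite{Gersten} and Waldhausen \cite{Wald}. Spare variables are used to produce traceless derivations in Satoh's work on free Lie algebras \cite{Satoh}; see \cite{Dots} for derivations of free algebras over operads in the stable range. The difference of operators in Lemma \ref{l7} is a device from the theory of tensor modules over Lie algebras of vector fields (compare \cite{BF}).

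Section 2 translates approximation into a question about derivations. Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Sections 3, 4 and 5, respectively. Section 6 compares the tangent algebras in the Poisson and Lie cases.

\section{Elementary derivations and approximation}

\hspace*{\parindent}

Let $A$ be the free unital associative or Poisson algebra in $X$, graded by the number of letters, and let $A_{\geq k}$ be the ideal spanned by the monomials of degree at least $k$. For an ideal $J$, we write $\phi\equiv\psi \pmod J$ if $\phi(x_i)-\psi(x_i)\in J$ for all $i$. Then $\phi(f)-\psi(f)\in J$ for all $f\in A$. An automorphism $\phi$ is approximately tame exactly when, for every $k$, it is congruent to a tame automorphism modulo $A_{\geq k}$.

Let $\IA(A)$ be the group of automorphisms congruent to the identity modulo $A_{\geq 2}$. Every automorphism has the form $\phi\alpha$ with $\phi\in\IA(A)$ and $\alpha$ affine. Since $\phi\equiv\psi$ implies $\phi\alpha\equiv\psi\alpha$, it is enough to approximate elements of $\IA(A)$.

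Denote by $f\d_i$ the derivation that sends $x_i$ to $f$ and the other variables to zero. Its degree is $\deg f-1$. The derivations $x_i\d_j$ span $\mathfrak{gl}_n$. For $\phi\in\IA(A)$ the series $\log\phi$ is a formal sum
\bes
\log\phi=\Theta_1+\Theta_2+\cdots
\ees
of derivations $\Theta_i$ of degree $i$. Its first nonzero term is the tangent $T(\phi)$ of \cite{SU25}. The tangent algebra $T(\mathrm{Aut}(A))$ is spanned by these tangents and the derivations of degrees $-1$ and $0$.

Call $f\d_i$ {\em elementary} if $f$ is homogeneous of degree at least two and does not contain $x_i$. Its exponential is the elementary automorphism $x_i\mapsto x_i+f$. Let $\G$ be the Lie algebra generated by all $GL_n(K)$-conjugates of elementary derivations. It is graded and $GL_n(K)$-invariant, so $[\mathfrak{gl}_n,\G]\subseteq\G$. The same definition for the free Lie algebra $L$ in $X$ gives a graded Lie algebra $\g=\g_1\oplus\g_2\oplus\cdots$.

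\begin{lm}\label{l1}
$(a)$ For every $D\in\G$ and every $k$ there is a tame $\psi\in\IA(A)$ with $\psi\equiv\exp D\pmod{A_{\geq k}}$.

$(b)$ If $\phi\in\IA(L)$, then every homogeneous component of $\log\phi$ belongs to $\g$.
\end{lm}
\Proof $(a)$ Work in $A/A_{\geq k}$, where the image of $\G$ is nilpotent. Let $\Gamma$ be the group generated by the exponentials of the generators of $\G$. Its elements are induced by tame automorphisms in $\IA(A)$.

Suppose that $D$ is an iterated bracket of generators and has degree $i$. By the Campbell--Hausdorff formula, the corresponding group commutator is $\exp(D+D')$, where $D'\in\G$ has only components of degree greater than $i$. Taking products, we get the same conclusion for every $D\in\G$ of degree $i$. Descending induction on $i$ gives $\exp\G\subseteq\Gamma$.

$(b)$ By Cohn's theorem \cite{Cohn64}, $\phi$ is a product of linear automorphisms and exponentials of elementary derivations. Move the linear factors to the right. Their product is the identity, so $\phi$ is a product of exponentials of generators of $\g$. The Campbell--Hausdorff formula completes the proof. $\Box$

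The algebra $P=P_n$ is the symmetric algebra of $L$. It has a second grading, by the number of brackets, which we call the {\em bracket degree}. The derivation $f\d_i$ is given the bracket degree of $f$. The algebra $\G$ is homogeneous for this grading too.

\section{The enveloping algebra and the divergence}

\hspace*{\parindent}

Let $U=U(A)$ be the universal multiplicative enveloping algebra of $A$. If $t$ is a new variable, then $u\mapsto u(t)$ identifies $U$ with the space of elements linear in $t$ in the free algebra on $X\cup\{t\}$.

In the Poisson case put $h_i=\{x_i,\,\cdot\,\}$. In the associative case let $h_i$ be right multiplication by $x_i$. Identify $a\in A$ with left multiplication by $a$. In both cases $U$ is a free left $A$-module on the words $h_w$ in $h_1,\ldots,h_n$, and
\bee\label{ore}
h_ia=ah_i+\delta_i(a),\quad a\in A.
\eee
Here $\delta_i(a)=\{x_i,a\}$ in the Poisson case \cite{U12}, and $\delta_i=0$ in the associative case. The algebra $U$ is graded by $\deg x_i=\deg h_i=1$. In the Poisson case it also has a bracket degree, with each $h_i$ counted as one bracket.

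The Fox derivatives $\d f/\d x_i\in U$ are defined by
\bes
(t\d_i)(f)=\frac{\d f}{\d x_i}(t).
\ees
If $\phi$ is an endomorphism or a derivation, $J(\phi)$ denotes the matrix $(\d\phi(x_i)/\d x_j)$. By the chain rule, the matrix of an automorphism is invertible over $U$. The {\em divergence} of a derivation $D$ is
\bes
\mathrm{div}(D)=\Tr\,J(D)+[U,U]\in U/[U,U].
\ees
The definition in \cite{SU25} also factors out the Jacobson radical, so vanishing in our sense implies vanishing in theirs. The divergence respects the gradings and the action of $GL_n(K)$.

\begin{lm}\label{l2}
Let $R$ be an augmented right coherent $K$-algebra over which every finitely presented right module has a finite resolution by free modules of finite rank. Let $U\supseteq R$ be an augmented algebra that is a free left $R$-module on the words in $h_1,\ldots,h_n$, with $h_ia-ah_i=\delta_i(a)\in R$ for $a\in R$. Then $K_1(R)\to K_1(U)$ is surjective.
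\end{lm}
\Proof Let $U_k$ be the $R$-span of the words of length at most $k$, and put $U_{-1}=0$. For a right $R$-module $M$ we have $M\otimes_RU=\bigoplus_w M\otimes h_w$, and this functor is exact.

Let $M,N$ be finitely presented, and let $f:M\otimes U\to N\otimes U$ be an isomorphism of $U$-modules. Choose finite based free resolutions of $M$ and $N$, tensor them with $U$, and lift $f$ to a chain homotopy equivalence. Let $\tau(f)$ be the class of its Whitehead torsion \cite{Milnor} in the cokernel of $K_1(R)\to K_1(U)$.

Two choices of resolution are homotopy equivalent over $R$, so $\tau(f)$ is well defined. It is zero if $f$ is induced by an isomorphism over $R$. Suppose $f$ carries $M'\otimes U$ onto $N'\otimes U$ for finitely presented submodules $M'\subseteq M$ and $N'\subseteq N$. Resolutions given by the horseshoe lemma, together with a triangular lift of $f$, show that $\tau(f)$ is the sum of the torsions on the submodules and on the quotients.

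Call $f$ {\em linear} if $f(M\otimes 1)\subseteq N\otimes U_1$. We claim that $\tau(f)=0$ in this case. Write
\bes
f(m\otimes 1)=f_0(m)\otimes 1+\sum_{i=1}^n f_i(m)\otimes h_i.
\ees
For $a\in R$ the commutation rule gives
\bes
f_i(ma)=f_i(m)a\quad (i\geq 1),\qquad f_0(ma)=f_0(m)a+\sum_{i=1}^n f_i(m)\delta_i(a).
\ees
Hence $M'=\bigcap_{i\geq1}\ker f_i$ is a submodule, and it is finitely presented by coherence. The map $f_0$ is an $R$-isomorphism of $M'$ onto a submodule $N'$ of $N$, and it induces the restriction of $f$ to $M'\otimes U$. Therefore $\tau(f)=\tau(\bar f)$, where
\bes
\bar f:(M/M')\otimes U\to (N/N')\otimes U
\ees
is again a linear isomorphism.

Choose $k$ with $f^{-1}(N\otimes1)\subseteq M\otimes U_k$. If $k=-1$, then $N=M=0$. Otherwise let $y\in N$ and
\bes
f^{-1}(y\otimes 1)=\sum_{|w|\leq k}m_w\otimes h_w.
\ees
For $|w|=k$, the coefficient of $h_ih_w$ in the image of this sum is $f_i(m_w)$, and it must vanish. Thus $m_w\in M'$ for $|w|=k$, so $\bar f$ satisfies the same condition with $k-1$ in place of $k$. Induction on $k$ proves the claim.

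Finally, the matrices
\bes
\begin{pmatrix}a+bc&0\\0&1\end{pmatrix}\quad\mbox{and}\quad
\begin{pmatrix}a&b\\-c&1\end{pmatrix}
\ees
differ by elementary transformations. Applying this repeatedly to the entries (Higman's trick), we represent any element of $K_1(U)$ by a matrix with entries in $U_1$. Such a matrix is a linear isomorphism between free modules, so its class comes from $K_1(R)$. $\Box$

\begin{lm}\label{l3}
If $A$ is a free Poisson or free associative algebra, then $K_1(U(A))=K^*$. If $E$ is a $K$-linear derivation of $U$ and $M$ is an invertible matrix over $U$, then $\Tr(M^{-1}E(M))\in[U,U]$.
\end{lm}
\Proof As a ring, $P_n$ is a polynomial algebra in at most countably many variables. Every finitely presented module is obtained by flat extension from a polynomial subalgebra in finitely many variables. So $P_n$ satisfies the hypotheses on $R$ in Lemma \ref{l2}, by Hilbert's syzygy theorem and the stable freeness of projective modules. Also $K_1(P_n)=K^*$ by \cite{BHS}.

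A free associative algebra satisfies the same hypotheses, because submodules of its free modules are free \cite{Cohn06}. Its group $K_1$ is $K^*$, by Lemma \ref{l2} with $R=K$.

In both cases (\ref{ore}), Lemma \ref{l2} and the augmentation give $K_1(U)=K^*$. The map $M\mapsto\Tr(M^{-1}E(M))+[U,U]$ turns products into sums and is unchanged by stabilization. It vanishes on elementary matrices and on matrices over $K$, and hence on all invertible matrices. $\Box$

\begin{pr}\label{p1}
If $\phi\in\IA(A)$, then every homogeneous component of $\log\phi$ has zero divergence.
\end{pr}
\Proof Let $\Theta=\log\phi$ and $M_m=J(\phi^m)$ for $m\in\mathbb{Z}$. Since $\phi^m=\exp(m\Theta)$, each homogeneous component of $M_m$ is a polynomial in $m$, and
\bes
M_m=1+mJ(\Theta)+m^2(\cdots).
\ees
The matrix $M_m-1$ has no component of degree zero, so the components of $M_m^{-1}$ are polynomials in $m$ as well.

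Let $E$ be the derivation of $U$ that multiplies elements of degree $i$ by $i$. The component of degree $i$ of $\Tr(M_m^{-1}E(M_m))$ is a polynomial in $m$ whose linear coefficient is $i\,\Tr\,J(\Theta_i)$. By Lemma \ref{l3}, all its values at integers lie in $[U,U]$. Hence so do all its coefficients. $\Box$

{\bf Proof of Theorem \ref{t1}.} The tangents of positive degree have zero divergence by Proposition \ref{p1}. Derivations of degrees $-1$ and $0$ have constant divergence. $\Box$

\section{Automorphisms affine in two variables}

\hspace*{\parindent}

Fix distinct indices $s,t$. Let $B$ be the subalgebra of $A$ generated by $X\setminus\{x_s,x_t\}$. We extend derivations of $B$ to $A$ by sending $x_s$ and $x_t$ to zero.

\begin{lm}\label{l4}
Let $D=D'+u(x_s)\d_s+v(x_t)\d_t$ be homogeneous of positive degree, where $D'\in\mathrm{Der}(B)$ and $u,v\in U(B)$. If $\mathrm{div}(D)=0$, then $D\in\G$.
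\end{lm}
\Proof Let $f\in B$ be homogeneous of degree at least two, let $i\neq s,t$, and let $a,b\in U(B)$ be homogeneous of positive degree. Then
\bee
\label{e1}[x_t\d_i,\ f\d_t]&=&\frac{\d f}{\d x_i}(x_t)\d_t-f\d_i,\\
\label{e2}[x_t\d_s,\ a(x_s)\d_t]&=&a(x_t)\d_t-a(x_s)\d_s,\\
\label{e3}[a(x_t)\d_s,\ b(x_s)\d_t]&=&(ba)(x_t)\d_t-(ab)(x_s)\d_s.
\eee
The three left-hand sides belong to $\G$. By (\ref{e1}) and (\ref{e2}),
\bes
D\equiv c(x_t)\d_t\pmod{\G},\qquad c=\Tr\,J(D')+u+v=\Tr\,J(D).
\ees
By hypothesis $c\in[U,U]$. The retraction $U\to U(B)$ given by $x_s,x_t\mapsto0$ shows that $c\in[U(B),U(B)]$. So $c$ is a sum of commutators $ab-ba$ of homogeneous elements of positive degree. Now (\ref{e2}) and (\ref{e3}) give $c(x_t)\d_t\in\G$. $\Box$

{\bf Proof of Theorem \ref{t2}.} Let $A'$ be the subalgebra generated by $X'$. The hypothesis says that $\phi$ preserves both $A'$ and the space
\bes
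A'+\sum_{x\in X''}U(A')(x).
\ees
The affine part of $\phi$ and its inverse preserve these spaces too, so we may assume that $\phi\in\IA(A)$. The two spaces are graded, and therefore every component $\Theta_i$ of $\log\phi$ preserves them. Thus
\bes
\Theta_i=D'+\sum_{x_p\in X''}b_p\d_p+\sum_{x_p,x_q\in X''}u_{pq}(x_q)\d_p,
\ees
with $D'\in\mathrm{Der}(A')$, $b_p\in A'$ and $u_{pq}\in U(A')$.

The terms $b_p\d_p$, and the terms $u_{pq}(x_q)\d_p$ with $p\neq q$, are elementary and have zero divergence. By Proposition \ref{p1}, the sum of the remaining terms also has zero divergence. That sum has the form required in Lemma \ref{l4} for any two variables $x_s,x_t\in X''$. Hence $\Theta_i\in\G$ for all $i$. For a given $k$, apply Lemma \ref{l1}$(a)$ to $\Theta_1+\cdots+\Theta_k$. $\Box$

\begin{co}\label{c1}
Let $\phi$ be any automorphism of $P_n$. Its extension to $P_{n+2}$ fixing $x_{n+1}$ and $x_{n+2}$ is approximately tame.
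\end{co}

\begin{co}\label{c2}
The Anick automorphism $(\ref{anick})$ of $K\langle x,y,z\rangle$ and the Shestakov--Zhang automorphism of $P_3$ are approximately tame.
\end{co}
\Proof In Theorem \ref{t2}, let $X'$ consist of the fixed variable. $\Box$

Lemma \ref{l4} can also be used without adding variables, provided that the number of brackets is small compared with the rank.

\begin{lm}\label{l5}
Let $D$ be a derivation of $P_n$, homogeneous of degree $i\geq 1$ and of bracket degree $j$, with $\mathrm{div}(D)=0$. If $n\geq 2j+3$, then $D\in\G$.
\end{lm}
\Proof For fixed $i$ and $j$, these derivations form a finite-dimensional rational $GL_n(K)$-module. Since $\G$ is invariant, we may assume that $D$ is a highest weight vector, of weight $\mu$.

Let $V$ be the span of $X$. A product of Lie monomials with $j$ brackets in total has at most $2j$ letters inside brackets. So the space of possible coefficients of $D$ is a sum of quotients of modules $S^a(V)\otimes V^{\otimes b}$ with $b\leq 2j$. By Pieri's rule, its irreducible constituents correspond to partitions with at most $2j+1$ parts. The weight $\mu$ is obtained from one of these partitions by subtracting $1$ from one of its $n$ coordinates.

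The weight of $f\d_p$ is the multidegree of $f$ minus the $p$th unit vector. If $\mu_n=-1$, it follows that $D=f\d_n$ with $f$ free of $x_n$, so $D$ is elementary. Otherwise $\mu$ is a partition with at most $2j+1\leq n-2$ parts, so $\mu_{n-1}=\mu_n=0$. Then $D$ has the form in Lemma \ref{l4} with $s=n-1$ and $t=n$. $\Box$

\section{Approximation in the original rank}

\hspace*{\parindent}

Let $O=K[x_1,\ldots,x_n]\subseteq P$ and $L'=[L,L]$. Then
\bes
P=O\otimes S(L'),\qquad P/I\cong O,\qquad I/I^2\cong O\otimes L'.
\ees
Let $\mathrm{Der}^+(L)$ be the algebra of derivations of $L$ of positive degree. If $D$ is a derivation of $P$ with all $D(x_i)\in I$, the classes $D(x_i)+I^2$ define an element
\bes
\lambda(D)\in O\otimes\mathrm{Der}^+(L).
\ees
We call it the {\em Lie part} of $D$ and regard it as a polynomial function on $K^n$ with values in $\mathrm{Der}^+(L)$.

For $a\in K^n$ let $M_a$ be the ideal generated by $I$ and the elements $x_i-a_i$. The bracket makes $M_a/M_a^2$ a Lie algebra, and $x_i-a_i\mapsto x_i$ identifies it with $L$. The derivation $D$ acts on this Lie algebra as $\lambda(D)(a)$. It follows that $\lambda$ is a homomorphism of Lie algebras, where the bracket of $O\otimes\mathrm{Der}^+(L)$ is $O$-bilinear.

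\begin{lm}\label{l6}
Let $\theta$ be an automorphism of $P$ or of $P/I^2$ that is congruent to the identity modulo $I$. Then the Lie part of every homogeneous component of $\log\theta$ belongs to $O\otimes\g$.
\end{lm}
\Proof The operator $\theta-1$ maps $F_j$ into $F_{j+1}$. Hence $\log\theta=\sum_{j\geq1}\Theta^{(j)}$, where $\Theta^{(j)}$ has bracket degree $j$ and is a finite sum of homogeneous derivations.

For every $a\in K^n$ the automorphism $\theta$ preserves $M_a$. Since $I^2\subseteq M_a^2$, in both cases it induces an automorphism $\theta_a\in\IA(L)$ of $M_a/M_a^2$. The image of $F_j$ in this quotient is the span of the Lie monomials of degree greater than $j$. Therefore $\lambda(\Theta^{(j)})(a)$ is the component of degree $j$ of $\log\theta_a$. By Lemma \ref{l1}$(b)$ it belongs to $\g_j$.

This holds for all $a$, and $K$ is infinite, so $\lambda(\Theta^{(j)})\in O\otimes\g_j$. The same then holds for each homogeneous component of $\Theta^{(j)}$. $\Box$

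Let $\G^+$ be the sum of the components of $\G$ of positive bracket degree.

\begin{lm}\label{l7}
$O\otimes\g\subseteq\lambda(\G^+)$.
\end{lm}
\Proof Put $N=\lambda(\G^+)$ and
\bes
W=\{w\in\mathrm{Der}^+(L)\mid O\otimes w\subseteq N\}.
\ees
Then $W$ is a $GL_n(K)$-invariant Lie subalgebra, so it suffices to show that $W$ contains the elementary derivations of $L$. After renumbering the variables, consider $w=u\d_1$, where $u$ is a multihomogeneous Lie element in $x_2,\ldots,x_n$ of degree at least two and of degree $m\geq1$ in $x_2$.

We first check that $\G^+$ is stable under bracketing with $x_1^p\d_2$ for every $p\geq0$. For $p\geq2$ this derivation lies in $\G$, and for $p=1$ it lies in $\mathfrak{gl}_n$. For $p=0$, note that $[\d_q,f\d_i]=\d_q(f)\d_i$. So the bracket of $\d_2$ with a generator of $\G$ belongs to $\G+\mathfrak{gl}_n$, and the Jacobi identity gives $[\d_2,\G]\subseteq\G+\mathfrak{gl}_n$. In all three cases the bracket degree is preserved, which proves the assertion.

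Let $e$ be the operator $\mathrm{ad}(x_1\d_2)$ on $\mathrm{Der}^+(L)$, and let $\d$ be the partial derivative in $x_2$ on $O$. For $v\in L'$, induction on $\deg v$ gives
\bes
(x_1^p\d_2)(v)\equiv p\,x_1^{p-1}(x_1\d_2)(v)\pmod{I^2}.
\ees
Also $D(x_1^p)=p\,x_1^{p-1}D(x_1)$ for any derivation $D$. Hence, for $D\in\G^+$,
\bes
\lambda([x_1^p\d_2,D])=T_p\lambda(D),\qquad T_p=x_1^p\d\otimes 1+p\,x_1^{p-1}\otimes e.
\ees
Thus $N$ is stable under all the operators $T_p$. Multiplication by $x_1$ commutes with $\d$, so
\bes
T_pT_q=x_1^{p+q}\d^2\otimes1+(p+q)x_1^{p+q-1}\d\otimes e+pq\,x_1^{p+q-2}\otimes e^2.
\ees
In particular,
\bee\label{diff}
T_1T_{q+1}-T_0T_{q+2}=(q+1)\,x_1^q\otimes e^2,\qquad q\geq0.
\eee

For every monomial $g$ in $x_2,\ldots,x_n$, the derivation $gu\d_1$ of $P$ is elementary, so $g\otimes w\in N$. By (\ref{diff}), $x_1^qg\otimes e^2w\in N$ for all $q$ and $g$. This means that $e^2w\in W$.

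Finally, $x_1\d_2$ and $x_2\d_1$ generate a copy of $\mathfrak{sl}_2$. We have $[x_2\d_1,w]=0$, and $w$ has weight $-(m+1)\leq-2$ for this copy. Consequently,
\bes
\mathrm{ad}(x_2\d_1)^2\,e^2w=2m(m+1)\,w.
\ees
Since $W$ is invariant, $w\in W$. $\Box$

{\bf Proof of Theorem \ref{t3}.} $(a)$ We may assume that $k\geq2$ and $\phi\in\IA(P)$. Put
\bes
J=(I^2\cap F_r)+P_{\geq k}.
\ees
This ideal is stable under $\IA(P)$ and under all derivations of positive degree.

The automorphism $\phi$ induces an automorphism of $P/I=O$. The same polynomials define an automorphism $\sigma\in\IA(P)$, because composition of endomorphisms with components in $O$ is the same in $O$ and in $P$. Anick's theorem \cite{Anick} states that every automorphism of $O$ agrees with a tame one up to any given degree. Lifting elementary factors to $P$, we obtain a tame $\psi_1$ with $\psi_1\equiv\sigma\pmod{P_{\geq k}}$.

The automorphism $\theta=\phi\sigma^{-1}$ belongs to $\IA(P)$ and is congruent to the identity modulo $I$. Write
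\bes
\log\theta=\sum_{i,j\geq1}\Theta_{ij},
\ees
where $\Theta_{ij}$ has degree $i$ and bracket degree $j$. By Proposition \ref{p1}, each $\Theta_{ij}$ has zero divergence. Choose $D_{ij}\in\G$ as follows.
\begin{itemize}
\item If $j<r$, then $2j+3\leq n$, and $\Theta_{ij}\in\G$ by Lemma \ref{l5}. Put $D_{ij}=\Theta_{ij}$.
\item If $j\geq r$, Lemmas \ref{l6} and \ref{l7} give $D_{ij}\in\G^+$ with $\lambda(D_{ij})=\lambda(\Theta_{ij})$. The map $\lambda$ respects both gradings, so $D_{ij}$ can be taken of degree $i$ and bracket degree $j$.
\end{itemize}
In either case $\Theta_{ij}-D_{ij}$ sends every $x_p$ into $I^2\cap F_r$.

Let $D$ be the finite sum of the $D_{ij}$ with $i<k$. Then $D$ and $\log\theta$ induce the same derivation of $P/J$. By Lemma \ref{l1}$(a)$, there is a tame $\psi_2\in\IA(P)$ with $\psi_2\equiv\theta\pmod J$. Therefore
\bes
\phi=\theta\sigma\equiv\psi_2\psi_1\pmod J.
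\ees

$(b)$ Repeat the argument in $P/I^2$, and choose every $D_{ij}$ by Lemmas \ref{l6} and \ref{l7}. The divergence is not needed, because a derivation of $P/I^2$ with values in $I/I^2$ is determined by its Lie part. $\Box$

\section{Comparison with free Lie algebras}

\hspace*{\parindent}

For polynomial algebras, Anick's theorem follows from the fact that every derivation of positive degree with zero divergence is tangent to a tame automorphism. The corresponding assertion for $P_n$ would imply the same assertion for the free Lie algebra, and it fails for $n=3$.

\begin{pr}\label{p2}
Let $D$ be a homogeneous derivation of $L$ of positive degree, extended to $P_n$. Then $D\in T(\mathrm{Aut}(P_n))$ if and only if $D\in\g$.
\end{pr}
\Proof If $D\in\g$, then $D\in\G$, and Lemma \ref{l1}$(a)$ applies. Conversely, let $D=T(\phi)\neq0$. Then $\phi$ induces an element of $\IA(L)$ on $M_0/M_0^2=L$, and its tangent is $D$. By Lemma \ref{l1}$(b)$, $D\in\g$. $\Box$

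The following example is the Poisson version of one due to Drensky \cite{Drensky}.

\begin{co}\label{c3}
The derivation $D=\{\{x_1,x_2\},\,\cdot\,\}$ of $P_3$ has zero divergence but does not belong to $T(\mathrm{Aut}(P_3))$.
\end{co}
\Proof A direct calculation gives $\Tr\,J(D)=4(h_1h_2-h_2h_1)$, so $\mathrm{div}(D)=0$.

The module $\g_1$ is generated by the highest weight vector $[x_1,x_2]\d_3$. As an $SL_3(K)$-module it is $S^2V^*$, and its exterior square is irreducible of dimension $15$. The elementary derivations of degree two generate the irreducible module with highest weight vector $[x_1,[x_1,x_2]]\d_3$, which also has dimension $15$.

The space $\g_2$ is the sum of this module and $[\g_1,\g_1]$, so all its irreducible constituents have dimension $15$. But $D$ generates a module isomorphic to $\Lambda^2V$, of dimension $3$. Hence $D\notin\g_2$, and Proposition \ref{p2} applies. $\Box$

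This derivation does not give an absolutely wild automorphism, since it is tangent to no automorphism at all. If an absolutely wild automorphism of $P_n$ exists, then by Theorem \ref{t3} its wildness cannot be detected modulo $I^2\cap F_r$, and by Corollary \ref{c1} it becomes approximately tame when two variables are added. We do not know whether such an automorphism exists.

\end{document}
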